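\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\II}{{\rm{II}}}
\newcommand{\spn}{{\rm{span}}}
\newcommand{\Hess}{{\rm{Hess}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{\bf Example}
\newtheorem{claim}{\bf Claim}

\begin{document}

\title[Low Degree Ovoids]{Low Degree Ovoids of Hermitian Polar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic at least five the Hermitian polar spaces $H(2n+1,q^2)$, $n\ge 2$, have no ovoids of low degree.
\end{abstract}

\maketitle

\section{Introduction}
An ovoid of a finite polar space is a set of points which meets every generator exactly once. The problem of deciding which polar spaces have ovoids goes back to Thas \cite{T}; see \cite{DKM} for a survey. Among the Hermitian spaces, $H(3,q^2)$ has many ovoids and $H(2n,q^2)$, $n\ge2$, has none. For $H(2n+1,q^2)$, $n\ge 2$, no example is known and the problem is open.

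The known obstructions need the rank to be large compared with the field. Moorhouse \cite{M} proved that there is no ovoid when the characteristic $p$ satisfies
\[
p^{2n+1}>\binom{2n+p}{2n+1}^2-\binom{2n+p-1}{2n+1}^2 .
\]
This covers $n\ge 3$ for $p=2,3$, but for fixed $n$ it covers only finitely many primes. Klein \cite{K} and Bamberg--De Beule--Ihringer \cite{BDI} treat the case where $n$ is large compared with $q$. For $n=2$ the only space which has been settled is $H(5,4)$, by De Beule--Metsch \cite{DM}. Ovoids with a transitive group were studied by Feng--Li \cite{FL}.

In suitable coordinates an ovoid consists of one point and the graph of a polynomial map, so it has a degree. Bartoli--Durante \cite{BD} began the classification of the ovoids whose degree is small compared with $q$. They dealt with $Q(4,q)$, and their approach was carried over to $Q^+(5,q)$, $Q(6,q)$ and $Q^+(7,q)$ in \cite{BDG5,BDG6,BDGT}. For these quadrics the collinear pairs form a hypersurface, and one looks for an absolutely irreducible factor of its equation. In the Hermitian case they are defined by two equations, and as far as we know there is no result of this kind.

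Here we solve the low degree problem for $H(2n+1,q^2)$, for all $n\ge 2$ and all $p\ge 5$. We show that \textit{there is no ovoid of degree at most $d$ as soon as $q\ge (d+1)^{40}$}. The bound depends neither on $n$ nor on $p$, and $d$ is allowed to exceed $p$. Together with Moorhouse's theorem this excludes ovoids of low degree for all $n\ge2$, with the possible exception of $H(5,q^2)$ in characteristic $2$ or $3$. These two cases, and the existence of ovoids of high degree, are not decided here.

As in \cite{BD} and in the theory of exceptional covers \cite{GTZ}, collinear pairs are produced by counting points on an absolutely irreducible variety. We find this variety by projective differential geometry. If it does not exist, the correspondence of collinear pairs has several conjugate components through the diagonal. Where two of them meet, a hyperplane is tangent to the graph along a large subvariety. The second fundamental form then shows that a Gauss map, which sends a point to a totally isotropic space built from its tangent space, is degenerate. The fibers of this map supply the missing variety.

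In \S \ref{S:basic} we define the degree of an ovoid and the associated cone. In \S \ref{S:second} we study the second fundamental form of this cone and construct the Gauss maps. In \S \ref{S:pairs} we relate the singular points of the collinearity correspondence to tangencies. In \S \ref{S:degenerate} we show that the Gauss maps degenerate, and in \S \ref{S:main} we deduce Theorem \ref{T:main}, the main result.

\section{Basic Definitions}\label{S:basic}
Let $k=\F_q$ have characteristic $p\ge5$. We write $\bar c=c^q$ for $c\in\F_{q^2}$ and fix $\theta\ne0$ with $\bar\theta=-\theta$. Then $\nu=\theta^2$ is a non-square of $k$. The vectors of $\F_{q^2}^{2n+2}$ are written $(z_0,s,w,z_1)$ with $s,w\in\F_{q^2}^n$, and $H(2n+1,q^2)$ is the polar space of the Hermitian form
\[
h=z_0\bar z_1'+z_1\bar z_0'+s\cdot\bar w'+w\cdot\bar s' .
\]
Two isotropic points are \textit{collinear} if $h$ vanishes on the pair. A \textit{generator} is a totally isotropic subspace of dimension $n+1$. Distinct points of an ovoid are not collinear.

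\subsection{The Degree of an Ovoid}
After a unitary transformation a given ovoid contains the point $\infty=(0,0,0,1)$, and then its other points have $z_0\neq0$. The isotropic vectors with $z_0=1$ are the vectors
\[
(1,\,s,\,w,\,\theta t-w\cdot\bar s),\qquad t\in k .
\]
For fixed $(s,t)$ they span a generator which does not contain $\infty$. Hence the ovoid consists of $\infty$ and the points
\[
P(s,t)=\big(1,\,s,\,f(s,t),\,\theta t-f(s,t)\cdot\bar s\big)
\]
for some map $f:\F_{q^2}^n\times k\to\F_{q^2}^n$. For $a=(s,t)$ and $a'=(s',t')$ we have
\begin{equation}\label{E:h}
h(P(a),P(a'))=\theta(t-t')+(s-s')\cdot\overline{f(a')}-f(a)\cdot(\bar s-\bar s').
\end{equation}
We identify $\F_{q^2}$ with $k^2$ by means of the basis $1,\theta$, so that $f$ is a map $k^{2n+1}\to k^{2n}$.

\begin{definition}\rm
Let $d\ge1$. An ovoid has \textit{degree at most $d$} if, in some coordinates as above, $f$ is given by polynomials of total degree at most $d$.
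\end{definition}

\begin{example}\rm\label{E:classical}
Let $n=1$ and $f(s,t)=s$. The trace of (\ref{E:h}) is $-2(s-s')(\bar s-\bar s')$, so we get an ovoid of degree one. Over $\bar k$ the collinear pairs form two conjugate components, which meet only along the diagonal. For $n\ge2$ two such components must meet in a larger set, and the proof rests on this.
\end{example}

\subsection{The Associated Cone}
From now until \S \ref{S:main} we take $n=2$, and $f$ is an arbitrary polynomial map defined over $k$. Varieties are taken over $\bar k$. A closed set is called \textit{stable} if it is invariant by ${\rm Gal}(\bar k/k)$.

Let $V=\F_{q^2}^6\otimes_k\bar k$, a vector space of dimension $12$. We extend $h$ to a $\bar k$-bilinear form on $V$, and multiplication by $\theta$ to a linear operator $J$. Thus $J^2=\nu$ and $h(Jx,y)=\theta h(x,y)=-h(x,Jy)$. We set
\[
\langle x,y\rangle=h(x,y)+h(y,x),\qquad \omega(x,y)=\langle x,Jy\rangle=\theta\big(h(y,x)-h(x,y)\big).
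\]
Both forms are defined over $k$ and non-degenerate. The first is symmetric and the second is alternating. The word \textit{isotropic} and the symbol $\perp$ will refer to $\langle\,,\rangle$.

Let $G$ be the two-dimensional torus of the invertible operators $\tau=c_0+c_1J$, and put $\tau_\pm=c_0\pm\theta c_1$. Then
\begin{equation}\label{E:torus}
h(\tau x,\tau'y)=\tau_+\tau'_-\,h(x,y).
\end{equation}
The formula for $P$ defines a morphism from $A=\mathbb A^5$ to $V$, and $\langle P,P\rangle=0$. We shall study the cone
\[
X=G\cdot P(A)\subset V .
\]
It is a smooth locally closed variety of dimension $7$, isomorphic to $G\times A$.

Generic points and their fibers are taken over a large algebraically closed extension of $\bar k$, and fibers carry the reduced structure. Let $x$ be a generic point of an irreducible variety $U$. We shall use two standard facts, valid in any characteristic.
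\begin{enumerate}
\item[(i)] If $\Gamma$ is a rational map on $U$, then $x$ lies on exactly one component of the fiber over $\Gamma(x)$. It is generic in this component over the algebraic closure of $\bar k(\Gamma(x))$.
\item[(ii)] If $E\subset U\times U$ is closed and the fiber $E_x$ has exactly one component through $x$, then exactly one component of $E$ contains the diagonal.
\end{enumerate}

\section{The Second Fundamental Form}\label{S:second}
Let $T_x\subset V$ be the tangent space of $X$ at $x$, and let $R_x=T_x\cap T_x^\perp$ be its radical. We denote by $\rho$ the generic rank of $\langle\,,\rangle$ on $T_x$. We work on a dense open subset of $X$ where all the spaces defined below have their generic dimension. In particular $\dim R_x=7-\rho$.

Since $X$ is isotropic and $G$-invariant, $x\in R_x$ and $Jx$ is an isotropic vector of $T_x$. Consider on $X$ the $1$-form
\[
\alpha=\langle Jx,dx\rangle,\qquad d\alpha=-2\omega .
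\]
By (\ref{E:h}) we have $h(\partial_tP,P)=\theta$ and $h(P,\partial_tP)=-\theta$, so $\alpha(\partial_t P)\neq0$. Hence $Jx\notin R_x$ and $\rho\ge2$. We set
\[
H_x=\ker\alpha\subset T_x,\qquad M_x=R_x\opl\spn(Jx)\subset H_x .
\]
The space $M_x$ is totally isotropic, and $x,Jx$ lie in the kernel of $\omega|_{H_x}$. All these spaces are defined over $k$ and are equivariant under $G$.

For $y\in T_x^\perp$ the second fundamental form is the symmetric form
\[
\II_y(e,e')=\langle y,\partial_ee'\rangle
\]
on $T_x$, where $e'$ is extended to a local vector field on $X$. We have
\begin{equation}\label{E:II}
\II_x(e,e')=-\langle e,e'\rangle,\qquad \II_y(x,e)=0,\qquad \II_y(Jx,e)=\omega(y,e).
\end{equation}

\begin{lemma}\label{L:Omega}
The form $\II_r$ vanishes on $R_x\times R_x$ for every $r\in R_x$. There is an alternating bilinear map $\Omega$ from $R_x/\spn(x)$ to $T_x/R_x$ such that
\[
\langle\Omega(r,r'),e\rangle=\II_r(r',e)\quad\text{for all } e\in T_x .
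\]
In particular $\langle\Omega(r,r'),Jx\rangle=\omega(r,r')$.
\end{lemma}

\begin{proof}
If $r,r'$ are local sections of $R$, differentiation of $\langle r,r'\rangle=0$ gives $\II_r(r',e)=-\II_{r'}(r,e)$. Thus $\II_r(r',r'')$ is a trilinear form on $R_x$ which is skew in the first two arguments and symmetric in the last two. Such a form is zero. The rest follows from (\ref{E:II}), since $\langle\,,\rangle$ is non-degenerate on $T_x/R_x$.
\end{proof}

Let $\pi$ be the projection of $V$ onto the coordinates $(z_0,s)$. It commutes with $J$ and its kernel is totally isotropic. On $T_x$ it is surjective, and for $x=P(a)$ its kernel there is spanned by $\partial_tP$. Therefore $\pi|_{H_x}$ is an isomorphism, and it carries $J$ to an operator $J_0$ on $H_x$. We have $J_0^2=\nu$ and $J_0x=Jx$. The vector $Je-J_0e$ lies in $\ker\pi$, so it is isotropic. Expanding this condition we get
\begin{equation}\label{E:J0}
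\omega(e,J_0e)=0\qquad\text{whenever } e,\,J_0e\in M_x .
\end{equation}

\subsection{The Gauss Map in Rank Three}\label{Su:three}
Suppose $\rho=3$. Then $M_x$ is a hyperplane of $H_x$. It is not $J_0$-invariant, because it has odd dimension and $\nu$ is not a square in the field $k(A)$. Hence
\[
M^0_x=M_x\cap J_0M_x
\]
has dimension $4$, and it is the largest $J_0$-invariant subspace of $M_x$. It has a basis $x,Jx,e,J_0e$, so $\omega$ vanishes on it by (\ref{E:J0}). We set
\[
N_x=M_x^0\cap R_x,\qquad \Gamma_0(x)=M^0_x+JM^0_x=N_x+JN_x .
\]
The space $N_x$ has dimension $3$ and contains $x$. The form $h$ vanishes identically on $\Gamma_0(x)$. Since $\Gamma_0(x)$ is $J$-invariant, it depends only on the image of $x$ in $A$.

\subsection{The Gauss Map in Rank Two}
Suppose $\rho=2$. Then $R_x=T_x^\perp$, $T_x=R_x^\perp$ and $M_x=H_x$.

\begin{proposition}\label{P:L}
If $\rho=2$, there is a family of totally isotropic spaces $L(x)$ of dimension $6$, defined over $k$, with $R_x\subset L(x)\subset T_x$ and with the following properties.
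\begin{enumerate}
\item The differential of the map $x\mapsto L(x)$ vanishes on $L(x)$, and $\II_y$ vanishes on $L(x)\times L(x)$ for all $y\in R_x$.
\item Either $L(x)$ is $J$-invariant, or $\omega$ is non-degenerate on $L(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The identity (\ref{E:J0}) now holds for all $e\in H_x$. It gives $\omega(J_0e,e')=\omega(e,J_0e')$, so the kernel of $\omega$ on $H_x/\spn(x,Jx)$ is $J_0$-invariant. At the generic point of $A$, and over $k(A)$, this quotient is a plane over the field $k(A)[J_0]$. If the kernel contains a line of this plane, then $\omega$ is zero on $H_x$ by (\ref{E:J0}). Hence $\omega|_{R_x}$ has rank $0$ or $4$.

If the rank is $0$ we take $L=H$. The space $H_x+JH_x$ is totally isotropic, so it equals $H_x$. Moreover $d\alpha$ vanishes on $H$, so $L$ is involutive.

If the rank is $4$ we let $L(x)$ be the other maximal isotropic space between $R_x$ and $T_x$. Since $\omega(x,\cdot)$ vanishes on $R_x$ but not on $L(x)$, the form $\omega$ is non-degenerate on $L(x)$. Let us show that $L$ is involutive. Let $r,r'$ be local sections of $R$. By Lemma \ref{L:Omega} we have $\partial_rr'\in R^\perp=T$. For a vector field $e$ we get $\langle\partial_rr',e\rangle=-\II_{r'}(r,e)$, and so
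\[
\partial_rr'\equiv\Omega(r,r'),\qquad [r,r']\equiv2\,\Omega(r,r')\pmod R .
\]
We now repeat the computation which gives O'Neill's curvature formula \cite{O}. Write $\Omega=\Omega(r,r')$. Differentiate $\langle\partial_{r'}r,r'\rangle=0$ along $r$ and $\langle\partial_rr,r'\rangle=0$ along $r'$, and subtract. The result is
\[
\langle\partial_{[r,r']}r,r'\rangle=\langle\Omega,\Omega\rangle .
\]
The left side is $\II_{r'}(r,[r,r'])=-2\langle\Omega,\Omega\rangle$. As $p\ne3$, the vector $\Omega$ is isotropic. For general $r,r'$ it is not orthogonal to $Jx$, so it lies in $L/R$. Therefore $[R,R]\subset L$.

Let $\eta$ be a local $1$-form defining $L$. Since $d\eta$ vanishes on $R$, we can write $d\eta=\alpha\wedge\lambda+\eta\wedge\lambda'$. Applying $d$ and restricting to $R$ we obtain $d\alpha\wedge\lambda=0$ on $R$. As $d\alpha$ has rank $4$ there, $\lambda|_R=0$. Thus $\lambda|_L$ is a multiple of $\alpha|_L$, and $d\eta|_L=0$.

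In both cases, for sections $l_i$ of $L$ the expression $\langle\partial_{l_1}l_2,l_3\rangle$ is symmetric in $l_1,l_2$ and skew in $l_2,l_3$. Hence it vanishes. Since $L^\perp=L$, this is the statement (1).
\end{proof}

\section{Collinear Pairs}\label{S:pairs}
Let $\Delta$ be the diagonal of $A\times A$. On $A\times A$ we consider the functions
\[
v(a,a')=h(P(a),P(a')),\qquad \beta(a,a')=\langle P(a),P(a')\rangle .
\]
Their common zero set $Z$ is stable and contains $\Delta$. Its $k$-points are the pairs $(a,a')$ for which $P(a)$ and $P(a')$ are collinear. In this section and the next one we make the following assumption, in order to reach a contradiction.
\begin{equation}\tag{$*$}
\text{\it There is no stable irreducible closed set $C$ with $\Delta\subsetneq C\subset Z$.}
\end{equation}

\begin{lemma}\label{L:two}
Under the assumption $(*)$ the following statements hold.
\begin{enumerate}
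\item If a stable closed subset of $Z$ has a component which strictly contains $\Delta$, then at least two of its components contain $\Delta$.
\item Let $\Gamma$ be a rational map from $A$ to a Grassmannian of $V$, defined over $k$. Suppose that $P(a)\in\Gamma(a)$ and that $h$ vanishes identically on $\Gamma(a)$. Then $\Delta$ is a component of the closure of $\{\Gamma(a)=\Gamma(a')\}$. In particular, a generic point of $A$ is isolated in its fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
The Galois group permutes the components which contain $\Delta$, and this proves (1). The closure in (2) is a stable subset of $Z$. By (i) and (ii) only one of its components contains $\Delta$, so we may apply (1).
\end{proof}

\subsection{Components Through the Diagonal}
Let $(\OO,\m)$ be the local ring of $A\times A$ along $\Delta$. It is regular of dimension $5$. The derivative $\partial_tv$ equals $\theta$ on $\Delta$, so $v\in\m\setminus\m^2$. Also
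\[
\beta=-\tfrac12\langle P(a)-P(a'),P(a)-P(a')\rangle\in\m^2 .
\]
The ring $\OO/(v)$ is regular of dimension $4$, hence factorial. By Lemma \ref{L:two}, the image of $\beta$ in it is non-zero and has at least two distinct prime factors.

Let $\Sigma$ be the union of the pairwise intersections of those components of $Z$ which contain $\Delta$. It is stable, and its components through $\Delta$ have dimension $7$. By Lemma \ref{L:two} again,
\begin{equation}\label{E:Sigma}
\text{\it at least two components of $\Sigma$ contain $\Delta$.}
\end{equation}

Let $S$ be one of them. We can write
\[
\beta=gv+b_1b_2,\qquad g,b_1,b_2\in\m,
\]
where $b_1$ and $b_2$ vanish on $S$. All that follows takes place over a sufficiently small neighborhood of the generic point of $\Delta$. For $x=\tau P(a)$ and $y=\tau'P(a')$, the formula (\ref{E:torus}) gives
\begin{equation}\label{E:local}
\langle x,y\rangle=uv+c\,b_1b_2,\qquad\text{where } c=\tau_-\tau'_+,\quad u=\tau_+\tau'_--c\,(1-g).
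\end{equation}
Let $\hat S\subset X\times X$ be the set of pairs lying over $S$ at which $u=0$. Its fibers over $S$ are cosets of a three-dimensional subtorus of $G\times G$. Hence $\hat S$ is irreducible of dimension $10$, and it contains the diagonal of $X$. For generic $x$ the fiber $\hat S_x$ is a cone of pure dimension $3$ through $x$.

\subsection{Tangencies}
By (\ref{E:local}) the function $\langle x,y\rangle$ has a critical point at each $(x,y)\in\hat S$. This means that
\[
y\in T_x^\perp\quad\text{and}\quad x\in T_y^\perp .
\]
Let $\II'_x$ denote the second fundamental form of $X$ at $y$ in the direction $x$. The Hessian of $\langle x,y\rangle$ is the following form on $T_x\oplus T_y$:
\begin{equation}\label{E:hess1}
\Hess\big((e_1,e_1'),(e_2,e_2')\big)=\II_y(e_1,e_2)+\langle e_1,e_2'\rangle+\langle e_2,e_1'\rangle+\II'_x(e_1',e_2').
\end{equation}
On the other hand, writing $\lambda\cdot\mu=\lambda\otimes\mu+\mu\otimes\lambda$, we get from (\ref{E:local})
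\begin{equation}\label{E:hess2}
\Hess=du\cdot dv+c\,db_1\cdot db_2 .
\end{equation}
In particular $\Hess$ has rank at most $4$.

\begin{lemma}\label{L:rank}
We have $\rho=2$ or $\rho=3$. If $\rho=3$, the linear parts of $b_1$ and $b_2$ in $\OO/(v)$ are non-zero and proportional.
\end{lemma}

\begin{proof}
Take $y=x$ and restrict (\ref{E:hess2}) to $T_x\oplus0$. By (\ref{E:II}) this restriction has rank $\rho$. The forms $dv,db_1,db_2$ vanish on $Jx$, while $du$ does not. Hence $\rho-2$ is the rank of the product of the linear parts of $b_1$ and $b_2$ in $\OO/(v)$. If these were independent, then $\Sigma$ would be defined in $\OO$ by the prime ideal $(v,b_1,b_2)$. This is excluded by (\ref{E:Sigma}).
\end{proof}

\section{Degeneracy of the Gauss Maps}\label{S:degenerate}
We keep the assumption $(*)$ and rule out the two values of $\rho$.

\subsection{Rank Three}
\begin{proposition}\label{P:three}
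Under the assumption $(*)$ we have $\rho\ne3$.
\end{proposition}

\begin{proof}
Suppose $\rho=3$. Then $R_x$ is a hyperplane of $T_x^\perp$ and is the radical of this space. So the isotropic vectors of $T_x^\perp$ are exactly those of $R_x$. In particular $\hat S_x\subset R_x$.

By Lemma \ref{L:rank}, $b_1$ and $b_2$ are the two prime factors of $\beta$ in $\OO/(v)$, and
\[
b_2=\epsilon b_1+\epsilon'v+\gamma
\]
with $\epsilon,\epsilon'\in\OO$ and $\gamma\in\m^2$. The set $\Sigma$ is defined by $\gamma$ in the regular ring $\OO/(v,b_1)$, which has dimension $3$. By (\ref{E:Sigma}), the image of $\gamma$ is non-zero and has at least two distinct prime factors.

Let $\Sigma'$ be the union of the pairwise intersections of those components of $\Sigma$ which contain $\Delta$. It is stable, and its components through $\Delta$ have dimension $6$. Let $\gamma_2$ be the quadratic part of $\gamma$ in $\OO/(v,b_1)$. It is a product of two linear forms. If these were independent, only one component of $\Sigma'$ would contain $\Delta$, contrary to Lemma \ref{L:two}. Therefore
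\begin{equation}\label{E:gamma}
\text{\it $\gamma_2$ has rank at most one.}
\end{equation}
In the rest of the proof $d_1$ denotes the differential with respect to the first factor of $X\times X$. By (\ref{E:hess1}) and (\ref{E:hess2}), on $\hat S$ we have
\begin{equation}\label{E:IIy}
\II_y=d_1u\cdot d_1v+c\,d_1b_1\cdot d_1b_2 .
\end{equation}

\begin{claim}\label{C:kernel}
For $(x,y)\in\hat S$ near the diagonal, $\ker\II_y\subset T_y^\perp$.
\end{claim}

\begin{proof}
The form $\II_y$ has rank at least $3$, since this holds for $y=x$. So its rank equals the dimension, $3$ or $4$, of the span of the four linear forms in (\ref{E:IIy}). Hence all four vanish on any $e\in\ker\II_y$. By (\ref{E:hess2}) the vector $(e,0)$ lies in the kernel of $\Hess$. By (\ref{E:hess1}) this gives $e\perp T_y$.
\end{proof}

\begin{claim}\label{C:isotropic}
The values of $\Omega$ span a space of dimension at most one.
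\end{claim}

\begin{proof}
Fix a generic $x$. Let $N'\subset R_x$ be a plane which does not contain $x$. Since $\hat S_x$ is a hypersurface of $R_x$, it contains a formal arc
\[
y(z)=x+z^jr_0+O(z^{j+1}),\qquad j\ge1,\quad 0\ne r_0\in N'.
\]
The image of $r_0$ in the tangent space of $A$ is non-zero, since $R_x\cap\spn(x,Jx)=\spn(x)$. The functions $v$, $b_1$ and $\gamma$ vanish on the arc. Hence this image is killed by the linear parts of $v$ and $b_1$, and it is a zero of $\gamma_2$. By (\ref{E:gamma}) it lies in the kernel of $\gamma_2$.

For $y=x$ the forms $d_1u,d_1v,d_1b_1$ are independent and their common kernel is $R_x$. Given $r\in R_x$, we can thus find a series $\delta=O(z)$, with values in a fixed complement of $R_x$ in $T_x$, such that these three forms vanish on $r+\delta$ at the point $(x,y(z))$. The coefficient of $z^j$ in $d_1\gamma(r+\delta)$ is, up to sign, the polar form of $\gamma_2$ evaluated at $r_0$ and $r$. This is zero, so
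\[
d_1b_2(r+\delta)=d_1\gamma(r+\delta)=O(z^{j+1}).
\]
By (\ref{E:IIy}) we obtain
\[
\II_{y(z)}(r+\delta,\cdot)=O(z^{j+1}),\qquad \II_{y(z)}(r+\delta,r+\delta)=0 .
\]
Now $\II_{y(z)}=-\langle\,,\rangle+z^j\II_{r_0}+O(z^{j+1})$. With $\Omega=\Omega(r_0,r)$, the first equation gives $\delta=z^j\Omega+O(z^{j+1})$. Since $y(z)\in R_x$, Lemma \ref{L:Omega} gives $\II_{y(z)}(r,r)=0$. The second equation then becomes
\[
0=2z^{2j}\langle\Omega,\Omega\rangle-z^{2j}\langle\Omega,\Omega\rangle+O(z^{2j+1}).
\]
Thus $\Omega(r_0,r)$ is isotropic, and in particular $\Omega$ maps $\Lambda^2N'$ to isotropic vectors.

The space $R_x/\spn(x)$ has dimension $3$, so all its bivectors are decomposable. It follows that the values of $\Omega$ form a totally isotropic subspace of $T_x/R_x$. This space is non-degenerate of dimension $3$, and the claim follows.
\end{proof}

We now distinguish two cases.

\medskip

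\paragraph{\textbf{Case (I)}} \textit{The form $\omega$ does not vanish on $R_x$.}
By Lemma \ref{L:Omega} and Claim \ref{C:isotropic}, $\Omega$ is the product of $\omega$ and a fixed vector. Hence it vanishes on the space $N_x$ of \S \ref{Su:three}. Fix a generic $x$ and let $y\in\hat S_x\cap N_x$ be near $x$. Then $N_x\subset\ker\II_y$. Since $N_x$ is totally isotropic, Claim \ref{C:kernel} gives $N_x\subset R_y$.

Thus $N_x\oplus\spn(Jy)$ is a subspace of dimension $4$ of $M_y$, and $\pi$ is injective on it. Its image is contained in $\pi(M_x^0)$, which is $J$-invariant of dimension $4$, so the two are equal. Therefore this subspace is invariant by the operator $J_0$ at $y$, and it must be $M_y^0$. We conclude that
\[
\Gamma_0(y)=N_x+JN_x=\Gamma_0(x).
\]
The cone $\hat S_x\cap N_x$ has dimension at least $2$ at $x$, and it meets the orbit $Gx$ only in multiples of $x$. So its image in $A$ contains a curve through the image of $x$, and $\Gamma_0$ is constant on this curve. This contradicts Lemma \ref{L:two}.

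\medskip

\paragraph{\textbf{Case (II)}} \textit{The form $\omega$ vanishes on $R_x$.}
Then $h$ vanishes identically on $\Gamma_1(x)=R_x+JR_x$, and this space depends only on the image of $x$ in $A$. Let $S'\supset\Delta$ be a component of $\Sigma'$, and choose $S$ containing it. Modulo $(v,b_1)$ the function $\gamma$ is a product of two functions which vanish on $S'$. Hence along $S'$ the form $db_2$ is a combination of $dv$ and $db_1$.

Let $(x,y)\in\hat S$ lie over $S'$, near the diagonal. By (\ref{E:IIy}) the form $\II_y$ has rank $3$ on $T_x$. So a subspace on which it vanishes has dimension at most $5$, and in case of equality contains $\ker\II_y$. By (\ref{E:II}) and Lemma \ref{L:Omega}, it vanishes on $M_x$. Therefore $\ker\II_y\subset M_x$, and this kernel is totally isotropic of dimension $4$. By Claim \ref{C:kernel} it equals $R_y$. It follows that $\Gamma_1(y)\subset\Gamma_1(x)$, and equality holds for dimension reasons. Since $S'$ strictly contains $\Delta$, this again contradicts Lemma \ref{L:two}.
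\end{proof}

\subsection{Rank Two}
\begin{proposition}\label{P:two}
Under the assumption $(*)$ we have $\rho\ne2$.
\end{proposition}

\begin{proof}
Suppose $\rho=2$, and let $L$ be as in Proposition \ref{P:L}.

\begin{claim}\label{C:constant}
For every component $S\supset\Delta$ of $\Sigma$ we have $L(x)=L(y)$ on $\hat S$.
\end{claim}

\begin{proof}
Let $(x,y)$ be a generic point of $\hat S$, and put $I=L(x)\cap L(y)$. Since $y\in T_x^\perp=R_x$ and $x\in R_y$, both $x$ and $y$ belong to $I$. As $X$ is irreducible, $L(x)$ and $L(y)$ lie in the same family of maximal isotropic spaces, so $\dim I$ is even. By (\ref{E:hess1}) and Proposition \ref{P:L}, the restriction of $\Hess$ to $L(x)\oplus L(y)$ has radical $I\oplus I$. Its rank is therefore $12-2\dim I$, and this is at most $4$.

Suppose the claim is false, so that $\dim I=4$. Then this restriction has the same rank as $\Hess$, and its radical lies in the kernel of $\Hess$. By (\ref{E:hess1}) we get
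\[
I\subset T_x^\perp\cap T_y^\perp=R_x\cap R_y .
\]
If the spaces $L$ are $J$-invariant, so is $I$. Then $Jx\in R_x$, which is false.

Hence $\omega$ is non-degenerate on $L(x)$. Since $I$ is orthogonal to $Jx$ and $Jy$, the plane $\spn(x,y)$ is the $\omega$-orthogonal of $I$ in $L(x)$. We now fix $x$ and let $y$ vary in a smooth open subset of $\hat S_x$. Let $\dot y$ be a tangent vector to this set. Differentiating the condition $x\perp T_y$ we get $\dot y\in\ker\II'_x$. The form $\II'_x$ has rank at least $2$, as it does on the diagonal, and it vanishes on the hyperplane $L(y)$ of $T_y$. So its kernel lies in $L(y)$. By Proposition \ref{P:L}, the map $y\mapsto L(y)$ has zero differential on $\hat S_x$.

The plane $\spn(x,y)$ is obtained from $L(y)$ by intersecting with $L(x)$, in constant dimension, and taking the $\omega$-orthogonal. Hence the map $y\mapsto\spn(x,y)$ also has zero differential on $\hat S_x$. This says that $\dot y\in\spn(x,y)$ for all $\dot y$, which is impossible since $\dim\hat S_x=3$.
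\end{proof}

If the spaces $L$ are $J$-invariant, then $h$ vanishes on them and they depend only on the point of $A$. In this case Claim \ref{C:constant} contradicts Lemma \ref{L:two}.

Let now $\omega$ be non-degenerate on $L$. Fix a generic $x$, and let $\Phi$ be the component through $x$ of the fiber of $L$, as in (i). By Claim \ref{C:constant}, for every $S$ the components of $\hat S_x$ through $x$ lie in $\Phi$. If $\dim\Phi=3$, they all coincide with $\Phi$. Then there is only one $S$, contrary to (\ref{E:Sigma}).

Thus $\dim\Phi\ge4$. Since $\Phi\subset L(x)$, the form $d\alpha=-2\omega$ does not vanish identically on $\Phi$, and neither does $\alpha$. By (i), $\Phi$ is smooth at $x$ and $\alpha$ is non-zero on $T_x\Phi$. In other words, the hyperplane $\omega(x,\cdot)=0$ meets $\Phi$ transversally at $x$. By (ii), the closure of
\[
\{(x,y)\in X\times X\;|\;L(x)=L(y),\ \omega(x,y)=0\}
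\]
has exactly one component which contains the diagonal. This component is stable and has dimension at least $10$. Both $\langle x,y\rangle$ and $\omega(x,y)$ vanish on it. The closure of its image in $A\times A$ is therefore a stable irreducible subset of $Z$ which contains $\Delta$ and has dimension at least $6$. This contradicts $(*)$.
\end{proof}

\section{Non-Existence Theorem}\label{S:main}
Lemma \ref{L:rank} and Propositions \ref{P:three} and \ref{P:two} show that the assumption $(*)$ is false. We record the conclusion, which involves no condition on the degree.

\begin{theorem}\label{T:geometric}
Let $k$ be a finite field of characteristic at least $5$, and let $f:\mathbb A^5\to\mathbb A^4$ be a polynomial map defined over $k$. Then the variety $Z$ of collinear pairs contains an absolutely irreducible subvariety, defined over $k$, which strictly contains the diagonal.
\end{theorem}

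To pass to rational points we need an explicit form of the Lang--Weil estimate.

\begin{theorem}(Cafure--Matera, \cite[Theorem 7.1]{CM}).\label{T:CM}
Let $Y$ be an absolutely irreducible affine variety over $\F_q$, of dimension $r>0$ and degree $e$. If $q>2(r+1)e^2$, then
\[
\big|\,\#Y(\F_q)-q^r\big|\le(e-1)(e-2)\,q^{r-1/2}+5\,e^{13/3}q^{r-1}.
\]
\end{theorem}

\begin{theorem}\label{T:main}
Let $n\ge2$ and $d\ge1$, and let $q$ be a power of a prime $p\ge5$. If $q\ge(d+1)^{40}$, then $H(2n+1,q^2)$ has no ovoid of degree at most $d$.
\end{theorem}

\begin{proof}
Suppose that there is such an ovoid. Then the expression (\ref{E:h}) is non-zero for all $a\ne a'$. Set $s_3=\dots=s_n=0$ and keep only the first two components of $f$. This gives a map of degree at most $d$ with the same property for $n=2$. So we may assume $n=2$, and then $Z$ has exactly $q^5$ rational points, those of $\Delta$.

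Let $C$ be the subvariety given by Theorem \ref{T:geometric}. It has dimension at least $6$. We first replace it by a subvariety of controlled degree. Put $D=d+1$. By (\ref{E:h}), the set $Z\subset\mathbb A^{10}$ is defined by two non-zero polynomials of degree at most $D$. Let $C_0$ be a component of $Z$ containing $C$. Either it has dimension $9$ and degree at most $D$, or it has dimension $8$ and degree at most $D^2$.

If $C_i$ is not stable, we intersect it with a different Galois conjugate and let $C_{i+1}$ be a component of the intersection which contains $C$. At each step the dimension drops, and by B\'ezout's inequality the degree is at most squared. The process ends with a stable irreducible variety $Y$, $C\subset Y\subset Z$, of dimension $r$ with $6\le r\le9$ and of degree at most $e=D^8$.

We have $e\ge256$ and $q\ge e^5$. Theorem \ref{T:CM} applies and gives
\[
\#Y(k)\ge q^r\big(1-e^{-1/2}-5e^{-2/3}\big)>\tfrac12\,q^6>q^5 .
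\]
This contradicts $\#Z(k)=q^5$, and the theorem is proved.
\end{proof}

\begin{remark}\rm
Example \ref{E:classical} shows that the condition $n\ge2$ is necessary. We have not tried to optimize the exponent $40$. The hypothesis $p\ne2$ is used throughout, while $p\ne3$ is used only in Proposition \ref{P:L}.
\end{remark}

\end{document}
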